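# Rationally connected varieties over infinite extensions of local fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $X$ be a variety over a field $K$. Two points of $X(K)$ are *R-equivalent* if they are joined by a chain of $K$-morphisms $\mathbb P^1\to X$, consecutive curves meeting at images of $K$-points ([Ma], [Ko, 4.1]). We keep this definition when $X$ is not proper. The curves must then be complete and stay inside $X$, so the relation is finer than the one defined by rational maps.

The varieties that we consider are the following. A morphism $f:\mathbb P^1\to X$ to a smooth variety is *very free* if $f^*T_X$ is ample.

**DEFINITION-THEOREM 1.1.** *A smooth quasi-projective variety $X$ over an algebraically closed field is* separably rationally connected *if it contains a very free curve. In this case, for any two closed points $x,y\in X$ there is a very free $f:\mathbb P^1\to X$ with $f(0)=x$ and $f(\infty)=y$.*

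For projective $X$ this goes back to [Ko-Mi-Mo]. The general case is the recent theorem [Xu-Xu, 1.1]. A variety over an arbitrary field is called separably rationally connected if it becomes so over the algebraic closure.

1.2. Kollár proved that a smooth, proper, separably rationally connected variety over a local field has finitely many $R$-equivalence classes [Ko, 1.5]; see [CT, §10] for later work. His proof shows that the classes are open and then uses the compactness of $X(K)$. He points out in [Ko, 1.10] that openness holds over many other fields, that it gives no finiteness without local compactness, and that finiteness can really fail.

In this paper we remove compactness from the theorem, both for the field and for the variety. What takes its place is a condition on the Galois group, and this condition is also necessary.

*Definition* 1.3. Following [Se, III.4], a perfect field is *of type* (F) if it has only finitely many extensions of each degree in a given algebraic closure. All local fields below are nonarchimedean.

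**THEOREM 1.4.** *Let $K$ be a perfect algebraic extension of a local field, and assume that the residue field of $K$ is finite. The following are equivalent.*

1. *$K$ is of type* (F).
2. *Every smooth, quasi-projective, separably rationally connected variety over $K$ has only finitely many $R$-equivalence classes.*

There is no assumption on the reduction of the variety or on the residue characteristic. The absolute Galois group of a $p$-adic field is finitely generated, so the first corollary contains the $p$-adic case of Kollár's theorem for projective varieties.

**COROLLARY 1.5.** *Let $K_0$ be a local field and $K\subset\bar K_0$ the fixed field of finitely many $K_0$-automorphisms. Assume that $K$ has finite residue field. Then $X(K)/R$ is finite for every smooth, projective, separably rationally connected variety $X$ over $K$.*

Kartas [Ka] showed that the maximal totally ramified extensions of a local field are $C_1$, and that smooth, projective, separably rationally connected varieties over them have rational points. We obtain finiteness of $R$-equivalence over these $C_1$ fields.

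**COROLLARY 1.6.** *Let $K$ be a maximal totally ramified extension of a local field and $X$ a smooth, projective, separably rationally connected variety over $K$. Then $X(K)/R$ is finite.*

For varieties that are not proper, the theorem goes beyond [Ko] already over $\mathbb Q_p$.

**COROLLARY 1.7.** *Let $X$ be a klt Fano variety over a $p$-adic field $K$. The smooth $K$-points of $X$ form finitely many classes under chains of rational curves which are defined over $K$ and avoid the singular locus.*

*Remark* 1.8. These results fall short of the larger questions of the subject. We do not prove that the Chow group of zero-cycles of degree zero is finite, nor that there is a single class in (1.6). The method does not reach infinite residue fields, such as that of $\mathbb Q_p^{\rm nr}$. The examples showing that (F) is necessary are not proper, and we do not know whether (F) is needed for projective varieties.

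1.9. The proof has three steps. A generically finite cover $V\to X$ carries a family of rational curves joining its points to a fixed $x_0\in X$. By (F), the $K$-points of a dense open subset of $X$ lift to finitely many twists of $V$. On a twist, the family is defined only over a finite extension $L$. In Section 2 we show that this still produces rational curves over $K$, starting from analytic maps of a projective line with holes defined over $L$. In Section 3 we construct enough such maps, and in Section 4 we reduce to the situation of Section 3.

The comb with conjugate teeth in (2.2) is Kollár's [Ko, 3.2]; we use it in families. Correcting analytic maps by attaching rational curves also underlies the complex approximation theorem of [Du-Gu-Xi]. The averaging in (3.3) is the method of Tate [Ta], and (3.3) is an approximate wild analogue of the theorem of Ducros [Du] on tame forms of polydiscs.

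## 2. A gluing lemma

In Sections 2 and 3, $K$ is complete for a nontrivial nonarchimedean absolute value, and $L/K$ is a Galois extension of degree $n$ with group $G$. Analytic spaces are taken in the sense of Berkovich.

*Definition* 2.1. An *$L$-holed line* is a $K$-affinoid $\Omega\subset\mathbb P^{1,\rm an}_K$ such that $\Omega_L$ is the complement of finitely many open discs
$$D_j=\{|z-\beta_j|<|b_j|\},\qquad \beta_j\in L,\ b_j\in L^*.$$
We require that the closed discs $\bar D_j=\{|z-\beta_j|\le|b_j|\}$ be pairwise disjoint, not contain $0$, and be permuted freely by $G$. Thus $0,\infty\in\Omega(K)$.

Let $\mathcal A$ be a $K$-analytic space. Consider the equivalence relation on $\mathcal A(K)$ generated by $g(0)\sim g(\infty)$, where $g:\Omega\to\mathcal A$ is a $K$-analytic map from an $L$-holed line. Equivalent points are called *$L$-linked*.

**PROPOSITION 2.2.** *Let $X$ be a smooth quasi-projective $K$-variety, $x_0\in X(K)$, and $\varphi:V\to X$ a morphism from a quasi-projective $K$-scheme. Assume that there is a family of very free curves $F:V_L\times\mathbb P^1\to X_L$ with*
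$$F(v,0)=\varphi(v),\qquad F(v,\infty)=x_0.$$
*If $a,b\in V(K)$ are $L$-linked in $V^{\rm an}$, then $\varphi(a)$ and $\varphi(b)$ are $R$-equivalent over $K$.*

*Proof.* Let $g:\Omega\to V^{\rm an}$ be a map from an $L$-holed line. We construct a $K$-morphism $\mathbb P^1\to X$ which agrees with $\varphi g$ at $0$ and $\infty$. Put $d=\dim X$, and identify an analytic neighborhood of $x_0$ with the closed unit polydisc $\mathbf B\subset\mathbb A^d$, with $x_0$ as origin.

*Step* 1: *A family of smoothed combs.* Write $L=K(\alpha)$. Let $S\to\mathbb A^1_\epsilon$ be the blow-up of $\mathbb A^1_\epsilon\times\mathbb P^1_u$ at the closed point $(0,\alpha)$. Let $\Sigma\subset S$ be the strict transform of $\mathbb A^1\times\{\infty,\alpha\}$. The fiber $S_0$ is the union of $C_0\cong\mathbb P^1_K$ and the exceptional curve $C_1\cong\mathbb P^1_L$. Choose the coordinate on $C_1$ so that the node is $0$ and $C_1\cap\Sigma$ is $\infty$.

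Define a $K$-morphism $V\times S_0\to X$ by $\varphi$ on $V\times C_0$ and by $F$ on $V\times C_1$. Let $f_v$ be its restriction over a geometric point $v$ of $V$. The bundle $f_v^*T_X(-\Sigma)$ is $\mathcal O(-1)^d$ on $C_0$. On each geometric tooth, after a further twist by minus the node, it is an ample bundle twisted by $\mathcal O(-2)$. Hence $H^1(f_v^*T_X(-\Sigma))=0$ by [Ko, 2.4]. Therefore restriction to $\Sigma$,
$$\operatorname{Hom}_{\mathbb A^1}(S,X\times\mathbb A^1)\longrightarrow \mathbb A^1\times X\times R_{L/K}X_L,$$
is smooth at every $[f_v]$. Here $R_{L/K}$ is Weil restriction.

Pull this morphism back by $\varphi g:\Omega\to X^{\rm an}$. Our family gives a section through the smooth locus over $\Omega\times\{(0,x_0)\}$. By the implicit function theorem over an affinoid, the section extends to the product of $\Omega$ with a small polydisc around $(0,x_0)$. (The ring of germs along $\Omega\times\{(0,x_0)\}$ is henselian along the ideal of this subspace, and sections of smooth quasi-projective schemes lift over henselian pairs.)

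Fix a small $\epsilon\in K^*$, so that $S_\epsilon=\mathbb P^1_u$. We obtain a $K$-analytic map
$$\Phi:\Omega\times\mathbb P^1_u\times Q\to X^{\rm an},\qquad \Phi(z,\infty,q)=\varphi g(z),\qquad \Phi(z,\alpha,q)=q.$$
Here $Q\subset R_{L/K}\mathbb A^d$ is the ball $\|q\|\le\eta$ for some $\eta<1$, and the last identity holds over $L$. By compactness there is an $\eta'>0$ such that $\Phi_L$ maps the locus $|u-\alpha|\le\eta'$ into $\mathbf B$. On this locus
$$\Phi(z,u,q)=q+(u-\alpha)\Psi(z,u,q)\tag{2.2.1}$$
with $\Psi$ analytic. There is a constant $M$ which bounds $\Psi$ and is a Lipschitz constant for $\Psi$ in $q$.

*Step* 2: *The choice of $u$.* Let $\bar D_1,\dots,\bar D_k$ represent the $G$-orbits of the closed holes. Fix $0<\delta\le\eta'$ with $\delta M<\eta$. Since $G$ permutes the holes freely, there is a $G$-invariant function on their union which equals $\sigma\alpha$ on $\sigma\bar D_j$, for $\sigma\in G$ and $j\le k$. By Runge's theorem for a finite disjoint union of closed discs, it is a uniform limit of polynomials over $K$. Take a close approximation and add a very small multiple of $z^N+z^{-1}$, with $N$ larger than its degree. This gives $u(z)\in K(z)$ such that
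$$u(0)=u(\infty)=\infty,\qquad |u(z)-\alpha|\le\delta\ \text{ on }\bar D_1,\dots,\bar D_k.$$

*Step* 3: *The choice of $q$.* A $K$-analytic map $\Omega\to Q$ is the same as an element $q\in\mathcal O(\Omega_L)^d$ of sup norm at most $\eta$. Let $\partial_j=\bar D_j\cap\Omega_L$ be the boundary circle of the $j$th hole. For a function $h=\sum_{i\in\mathbb Z}h_i(z-\beta_j)^i$ on $\partial_j$, put $\Pi_jh=\sum_{i<0}h_i(z-\beta_j)^i$. This is a function on $\Omega_L$, of norm at most that of $h$. Consider the map
$$q\longmapsto-\sum_{j=1}^k\Pi_j\Big(\big(u(z)-\alpha\big)\Psi\big(z,u(z),q(z)\big)\big|_{\partial_j}\Big).$$
Since $\delta M<\eta<1$, it is a contraction of the ball $\|q\|\le\eta$. Let $q$ be its fixed point, and define the $K$-analytic map
$$f:\Omega\to X^{\rm an},\qquad f(z)=\Phi(z,u(z),q(z)).$$

For $j\le k$ we have $f(\partial_j)\subset\mathbf B$. For $i\ne j$, the image of $\Pi_i$ consists of functions analytic on $\bar D_j$, so $\Pi_j$ kills it. The fixed point equation and (2.2.1) therefore give $\Pi_j(f|_{\partial_j})=0$. Thus $f_L$ extends to a map $\bar D_j\to\mathbf B$. As $f$ is defined over $K$, it also extends over all conjugates of $\bar D_j$.

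We get an analytic map $\mathbb P^1_L\to X_L^{\rm an}$. It is algebraic by GAGA, and it is defined over $K$ because its restriction to $\Omega$ is. Finally, $u(0)=u(\infty)=\infty$ gives $f(0)=\varphi g(0)$ and $f(\infty)=\varphi g(\infty)$. □

## 3. Linking lemmas

Call a number $\lambda\in|K^*|$ with $\lambda>1$ *admissible* if there are $c,\alpha\in L^*$ such that
$$\operatorname{Tr}_{L/K}c=1,\qquad |c|\le\lambda,\qquad |\sigma\alpha-\alpha|>|\alpha|/\lambda\quad\text{for all }1\ne\sigma\in G.$$
Every sufficiently large $\lambda\in|K^*|$ is admissible.

**LEMMA 3.1.** *Let $\lambda$ be admissible.*

1. *On some $L$-holed line there is a $K$-analytic function $s$ with $s(0)=0$, $s(\infty)=1$ and $|s|\le\lambda^2$.*
2. *Let $y\in K^*$ with $|y|<1$. On some $L$-holed line there is a $K$-analytic function $m$ with $m(0)=y^n$, $m(\infty)=1$ and $\lambda^{-n}|y|^n\le|m|\le\lambda^n$.*

*Proof.* For (1), remove the open discs of radius $|\alpha|/\lambda$ around the $\sigma\alpha$. On the complement we have
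$$\lambda^{-1}\max(|z|,|\alpha|)\le|z-\sigma\alpha|\le\max(|z|,|\alpha|).$$
For (2), remove also the open discs of radius $|y\alpha|/\lambda$ around the $y\sigma\alpha$. The same estimate then holds with $y\alpha$ in place of $\alpha$. In both cases we have an $L$-holed line, and we take
$$s(z)=\sum_{\sigma\in G}\frac{\sigma(c)\,z}{z-\sigma\alpha},\qquad m(z)=\prod_{\sigma\in G}\frac{z-y\sigma\alpha}{z-\sigma\alpha}.\qquad\square$$

Over a local field the loss of a power of $\lambda$ is harmless, by compactness. Over the other fields of (1.4) we show that the loss can be made arbitrarily small.

Recall that $K$ is *perfectoid* if its valuation is not discrete, its residue characteristic is $p>0$, and Frobenius is surjective on $\mathcal O_K/p$. We use almost purity for fields ([Ga-Ra, §6.6], [Sc, §5]) in the following form. If $K$ is perfectoid and $\varepsilon\in\mathfrak m_K$, then there are finitely many $x_i,y_i\in\mathcal O_L$ with
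$$\sum_ix_iy_i=\varepsilon,\qquad\sum_ix_i\,\sigma(y_i)=0\quad\text{for }\sigma\ne1.$$

**LEMMA 3.2.** *If $K$ is perfectoid, there are admissible numbers arbitrarily close to $1$.*

*Proof.* We may assume that $n>1$. Take $\varepsilon\ne0$ and $x_i,y_i$ as above. Summing over $\sigma$ gives $\sum x_i\operatorname{Tr}(y_i)=\varepsilon$. So for some $i$ the element $c=y_i/\operatorname{Tr}(y_i)$ satisfies $|c|\le|\varepsilon|^{-1}$.

For $\sigma\ne1$ we have $\sum x_i(y_i-\sigma y_i)=\varepsilon$. Hence the polynomial
$$P(T)=\prod_{\sigma\ne1}\sum_iT_i(\sigma y_i-y_i)$$
has Gauss norm at least $|\varepsilon|^{n-1}$. The group $|K^*|$ is dense. So we can choose $t_i\in\mathcal O_K$, of absolute value arbitrarily close to $1$, such that the nonzero terms of $P(t)$ have distinct absolute values. We can thus arrange that $|P(t)|>|\varepsilon|^n$.

Put $\alpha=\sum t_iy_i\in\mathcal O_L$. Each factor $\sigma\alpha-\alpha$ of $P(t)$ is integral, so it has absolute value greater than $|\varepsilon|^n$. Therefore $|\varepsilon|^{-n}$ is admissible. Now let $|\varepsilon|\to1$. □

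Write $\mathbf D$ for the open unit disc.

**LEMMA 3.3.** *Assume that $K$ is perfectoid.*

1. *Let $A=\{r_1<|\zeta|<r_2\}$ be an open annulus and $A'\subset A$ a closed annulus containing $\zeta=1$. Let $\mathcal B\to A$ be a $K$-analytic map such that $\mathcal B_L\cong A_L\times\mathbf D^N$ over $A_L$. Then every $a\in\mathcal B(K)$ above $\zeta=1$ lies on a $K$-analytic section over $A'$.*
2. *Let $\mathcal B$ be a $K$-analytic space with $\mathcal B_L\cong\mathbf D^N_L$. Then any two points $a,b\in\mathcal B(K)$ are $L$-linked.*

*Proof.* We treat both cases together, taking $A=A'=\{1\}$ in (2). Let $x=(x_1,\dots,x_N)$ be the fiber coordinates on $\mathcal B_L$, translated so that $x(a)=0$. Let $E$ be the tangent space of the fiber at $a$; it is a $K$-vector space. The differential of $x$ identifies $E_L$ with $L^N$, and we give $E_L$ the maximum norm.

View $x$ as a map $\mathcal B_L\to E_L$. Each Galois conjugate ${}^\sigma x$ vanishes at $a$ and has the identity as its differential along the fiber. It maps the fiber isomorphically onto the $\sigma$-conjugate of the open unit ball. By the Schwarz lemma, applied to ${}^\sigma x\circ x^{-1}$ and its inverse, the norm on $E_L$ is $G$-invariant. It follows that
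$${}^\sigma x-x=\sum_Ie_I(\zeta)x^I,\qquad\|e_I\|\le1\text{ on }A_L,\qquad e_I(1)=0\text{ for }|I|\le1.$$

There is a $\theta<1$ such that every analytic function on $A_L$ which is bounded by $1$ and vanishes at $1$ is bounded by $\theta$ on $A'_L$. Indeed, if $A'=\{r_1'\le|\zeta|\le r_2'\}$, the Laurent expansion shows that $\theta=\max(r_1/r_1',\,r_2'/r_2)$ works. In case (2) take $\theta=0$.

Choose $r\in|K^*|$ with $\theta<r<1$. On the affinoid $\{\zeta\in A',\ \|x\|\le r\}$ we have
$$\|{}^\sigma x-x\|\le\max(\theta,r^2)<r\qquad(\sigma\in G).$$
So this affinoid is $G$-stable and descends to an affinoid $\mathcal B_r\subset\mathcal B$. By (3.2) there is a $c\in L$ of trace $1$ with $|c|\max(\theta,r^2)<r$. The map
$$\tilde x=\sum_{\sigma\in G}\sigma(c)\cdot{}^\sigma x$$
is defined over $K$ and vanishes at $a$. The sup norm of $\tilde x-x$ on $\mathcal B_r$ is less than $r$. Hence
$$(\zeta,\tilde x):\mathcal B_r\longrightarrow A'\times\{e\in E:\|e\|\le r\}$$
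is an isomorphism over $L$, and therefore over $K$. The zero section proves (1).

For (2), choose $r>\|x(b)\|$, so that $\|\tilde x(b)\|<r$. Take an admissible $\lambda$ with $\lambda^2\|\tilde x(b)\|\le r$. The map $z\mapsto s(z)\tilde x(b)$, with $s$ as in (3.1.1), links $a$ to $b$. □

*Definition* 3.4. A *polyhedral domain* over $L$ is a nonempty analytic space of the form
$$\mathcal D=\{(w,t)\in\mathbb G_m^r\times\mathbf D^e:\ |c_jw^{\mu_j}|<1\text{ for }j=1,\dots,l\},$$
where $c_j\in L^*$ and $\mu_j\in\mathbb Z^r$. The inequalities say that $(\log|w_i|)_i$ lies in an open convex polyhedron $P\subset\mathbb R^r$.

Every invertible analytic function $f$ on $\mathcal D$ has the form
$$f=c\,w^\mu(1+h),\qquad c\in L^*,\quad\mu\in\mathbb Z^r,\quad|h|<1\text{ at every point}.\tag{3.4.1}$$
Indeed, the logarithms of the Gauss norms of $f$ and of $1/f$ are convex functions of the logarithms of the radii, and their sum is zero. So they are affine, and a single term of the Laurent series of $f$ dominates everywhere. This term cannot involve $t$, since $f$ does not vanish along $t=0$.

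**PROPOSITION 3.5.** *Assume that $K$ is perfectoid, that its residue field is finite, and that its value group is isomorphic to a subgroup of $\mathbb Q$. Let $\mathcal A$ be a $K$-analytic space such that $\mathcal A_L$ is a polyhedral domain. Then $\mathcal A(K)$ has only finitely many classes of $L$-linked points.*

*Proof.* We may assume that there is a point $a_0\in\mathcal A(K)$. Rescale the coordinates so that $w(a_0)=1$. By (3.4.1), $G$ acts on the lattice $M=\mathbb Z^r$ in such a way that
$${}^\sigma(w^\mu)=w^{\sigma\mu}(1+h_{\sigma,\mu}),\qquad|h_{\sigma,\mu}|<1.\tag{3.5.1}$$
So every $a\in\mathcal A(K)$ defines an element $\iota(a):\mu\mapsto w(a)^\mu$ of the group
$$\mathcal G=\operatorname{Hom}_G\big(M,\ L^*/(1+\mathfrak m_L)\big).$$

Let $q$ be the cardinality of the residue field of $K$, and let $\Gamma_K\subset\Gamma_L$ be the value groups. The image $Y$ of $(K^*)^{q-1}$ in $L^*/(1+\mathfrak m_L)$ is isomorphic to $(q-1)\Gamma_K$. Thus every finitely generated subgroup of $Y$ is cyclic. Put $N=\operatorname{Hom}_G(M,\mathbb Z)$. It follows that the homomorphisms
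$$\mu\mapsto y^{n\nu(\mu)}\qquad(\nu\in N,\ y\in Y)$$
form a subgroup $\mathcal G_0\subset\mathcal G$. It has finite index, because the valuation map $\mathcal G\to N\otimes\Gamma_L$ has finite kernel and sends $\mathcal G_0$ onto the subgroup $N\otimes n(q-1)\Gamma_K$ of finite index.

It remains to show that $a$ and $b$ are $L$-linked when $\iota(b)/\iota(a)\in\mathcal G_0$. Represent this quotient by $\nu=(\nu_1,\dots,\nu_r)\in N$ and $y\in K^*$. We may assume that $|y|<1$: replace $(\nu,y)$ by $(-\nu,y^{-1})$ if necessary, and take $\nu=0$ if the quotient is trivial.

By convexity, the point $(\log|w_i(a)\zeta^{\nu_i}|)_i$ lies in $P$ for $|y|^n\le|\zeta|\le1$. Since $P$ is open, this holds on a larger open annulus $A$. Consider the open subset of $A_L\times\mathcal A_L$ defined by
$$\left|\frac{w^\mu}{w(a)^\mu\,\zeta^{\nu(\mu)}}-1\right|<1\qquad\text{for all }\mu\in M.$$
By (3.5.1) and the invariance of $\nu$, it is $G$-stable. So it descends to an open subset $\mathcal B\subset A\times\mathcal A$. The functions $w_i/(w_i(a)\zeta^{\nu_i})-1$ and $t_1,\dots,t_e$ identify $\mathcal B_L$ with $A_L\times\mathbf D^{r+e}$. Both $(1,a)$ and $(y^n,b)$ lie in $\mathcal B(K)$.

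By (3.2), there is an admissible $\lambda$ such that
$$A'=\{\lambda^{-n}|y|^n\le|\zeta|\le\lambda^n\}\subset A.$$
By (3.3.1), there is a section of $\mathcal B$ over $A'$ through $(1,a)$. Composing it with the function $m$ of (3.1.2) links $(1,a)$ to a $K$-point of the fiber of $\mathcal B$ over $y^n$. By (3.3.2), that point is linked to $(y^n,b)$. Now project to $\mathcal A$. □

## 4. Proof of the main theorem

From now on $K$ is as in (1.4). It is henselian, and its value group is a subgroup of $\mathbb Q$. Its completion $\hat K$ has the same residue field, value group and absolute Galois group.

**LEMMA 4.1.** *If $K$ is of type* (F), *then either $K$ is a finite extension of $\mathbb Q_p$ or $\hat K$ is perfectoid.*

*Proof.* In characteristic $p$, the field $\hat K$ is perfect, hence perfectoid. In characteristic zero, if the valuation is discrete then $K$ is finite over $\mathbb Q_p$. So assume that $K$ has characteristic zero and dense value group.

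By (F), the group $K^*/(K^*)^p=H^1(K,\mu_p)$ is finite. So is its subgroup $(1+\mathfrak m_K)/(1+\mathfrak m_K)^p$. Choose representatives $1+a_i$ for the latter, and $\varpi\in\mathfrak m_K$ dividing $p$ and all the $a_i$. For $a\in\mathfrak m_K$ we can write $1+a=(1+b)^p(1+a_i)$, and then $a\equiv b^p\pmod\varpi$. Since the residue field is perfect, every element of $\mathcal O_K$ is a $p$th power modulo $\varpi$.

Applying this to an $a$ with $|\varpi|<|a|<1$, we find $b\in\mathfrak m_K$ such that $b^p$ divides $\varpi$. By iteration, every element of $\mathcal O_K$ is congruent modulo $p$ to a finite sum $\sum b^{pi}x_i^p$, hence to $(\sum b^ix_i)^p$. □

4.2. We need de Jong's theorem on equivariant alterations [dJ, 5.8–5.9] in the following form.

Let $K_0$ be a local field, $Z$ a geometrically integral quasi-projective $K_0$-variety of dimension $d\ge1$, and $W\to Z$ a dominant, generically finite morphism of varieties. Then there are a finite extension $L_0/K_0$, a tower
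$$\mathcal Y=\mathcal Y_d\to\mathcal Y_{d-1}\to\dots\to\mathcal Y_0=\operatorname{Spec}\mathcal O_{L_0}$$
with $\mathcal Y$ integral, and a finite group $H$ of $\mathcal O_{K_0}$-automorphisms of $\mathcal Y$, with the following properties.

1. Each $\mathcal Y_i\to\mathcal Y_{i-1}$ is a projective semistable curve, with finitely many disjoint sections through its smooth locus.
2. Let $\Delta_0$ be the closed point, and let $\Delta_i\subset\mathcal Y_i$ be the union of the sections and the preimage of $\Delta_{i-1}$. Then $\mathcal Y_i$ is smooth over $\mathcal Y_{i-1}\setminus\Delta_{i-1}$.
3. The open set $V=\mathcal Y\setminus\Delta_d$ is $H$-stable and maps to $W$. The composite $V\to Z$ is dominant and $H$-invariant, and $K_0(V)^H$ is purely inseparable over $K_0(Z)$.

To obtain this form, normalize a projective $\mathcal O_{K_0}$-model of $Z$ in a normal closure of $K_0(W)$. Apply [dJ, 5.9] to the result, over the ring of integers of its field of constants. As the closed subset in that theorem, take an invariant one containing the special fiber and the locus where the rational map to $W$ is undefined.

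The main step is the following.

**THEOREM 4.3.** *Let $K$ be as in* (1.4) *and of type* (F). *Let $X$ be a smooth, quasi-projective, separably rationally connected $K$-variety and $Z\subset X$ an irreducible closed subvariety. Then there is a dense open $Z^0\subset Z$ such that $Z^0(K)$ meets only finitely many $R$-equivalence classes of $X(K)$.*

*Proof.* If $Z$ is not geometrically irreducible, its smooth locus has no $K$-points. The case $\dim Z=0$ is clear. So assume that $Z$ is geometrically integral of positive dimension, and that there is a point $x_0\in X(K)$.

*Step* 1: *Reduction to finitely many twists.* Choose a local field $K_0\subset K$, with $K/K_0$ algebraic, over which $X$, $Z$ and $x_0$ are defined. We use the same letters for their models. Apply (1.1) over an algebraic closure of $K_0(Z)$, to the generic point of $Z$ and to $x_0$. Spreading out gives a dominant, generically finite $W\to Z$ and a family of very free curves, parametrized by $W$, which join the image point in $Z$ to $x_0$.

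Let $\mathcal Y$, $V$ and $H$ be as in (4.2), and put $V'=(V\times_{K_0}K)_{\rm red}$. Since $V$ is smooth over $L_0$ and $K$ is perfect, $V'$ is smooth over $K$. There is a dense open $Z^0\subset Z$ over which every fiber of $V'(\bar K)\to Z(\bar K)$ is a free $H$-orbit.

Let $z\in Z^0(K)$, and pick $v\in V'(\bar K)$ above it. The rule $\sigma v=\rho(\sigma)^{-1}v$ defines a continuous homomorphism $\rho:\operatorname{Gal}(\bar K/K)\to H$. Let $V^\rho$ be the twist of $V'$ by $\rho$. It has a $K$-morphism $\varphi:V^\rho\to Z\subset X$, and $v$ is a $K$-point of $V^\rho$ above $z$. By (F), there are only finitely many $\rho$. So it is enough to show, for each $\rho$, that $\varphi(V^\rho(K))$ meets finitely many classes.

Let $L/K$ be a finite Galois extension which splits $\rho$ and contains all conjugates of $L_0$. Then $V^\rho_L\cong V'_L$. Thus $V^\rho_L$ carries a family $F$ as in (2.2).

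*Step* 2: *Passage to the completion.* Two points of $X(K)$ which are $R$-equivalent over $\hat K$ are $R$-equivalent over $K$. Indeed, a chain over $\hat K$ is a $\hat K$-point of a $K$-scheme of finite type, which parametrizes the chains of given length and degrees between the two points. Let $T$ be the reduced closure of the image of this point. Since $K$ is perfect, the point lies in the smooth locus of $T$. Since $K$ is henselian, the $K$-points of a smooth variety are dense in its $\hat K$-points. Hence $T(K)\ne\emptyset$.

By (2.2), it now suffices to prove the following, after enlarging $L$ if necessary:

$(*)$ *The set $V^\rho(\hat K)$ has only finitely many classes of $\hat L$-linked points.*

There are two cases, by (4.1).

*Step* 3: *$K$ is finite over $\mathbb Q_p$.* Choose a smooth projective compactification $\bar V$ of $V^\rho$ whose boundary is a simple normal crossing divisor. Every point of $\bar V(K)$ has an analytic neighborhood isomorphic to an open unit polydisc centered at that point, with coordinates $w_1,\dots,w_r,t_1,\dots,t_e$, in which the boundary is $w_1\cdots w_r=0$.

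Put $n=[L:K]$ and fix an admissible $\lambda$. Consider the $K$-points of this chart whose coordinates all have absolute value less than $\lambda^{-n-2}$. As $\bar V(K)$ is compact, it is covered by finitely many such sets.

Within one of these sets, and outside the boundary, we change one coordinate at a time. By (3.1.1), the function $t+(t'-t)s(z)$ links any two values $t,t'$ of a coordinate $t_i$. By (3.1.2), the function $w\,m(z)$ links a value $w$ of $w_i$ to $wy^n$ whenever $0<|y|<1$. Both maps stay in the unit polydisc and avoid the boundary. Two values of $w_i$ whose ratio is an $n$th power are thus linked to a common smaller value. So the class of a point depends only on the image of $(w_1,\dots,w_r)$ in the finite group $(K^*/(K^*)^n)^r$. This proves $(*)$.

*Step* 4: *$\hat K$ is perfectoid.* The scheme $V'_L$ is open in the generic fiber of the proper $\mathcal O_L$-scheme
$$\mathcal Y'=\coprod_{j}\ \mathcal Y\times_{\mathcal O_{L_0},\,j}\mathcal O_L,$$
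where $j$ runs over the $K_0$-embeddings $L_0\to L$. Both $H$ and $\operatorname{Gal}(L/K)$ act on $\mathcal Y'$. Hence so does the twisted Galois action which defines $V^\rho$.

A point of $V^\rho(\hat K)$ reduces to a point $\xi$ of $\mathcal Y'$ which is rational over the residue field of $L$ and fixed by the twisted action. The residue field is finite, so there are finitely many such $\xi$. The points of $(V'_{\hat L})^{\rm an}$ reducing to $\xi$ form a Galois-stable open set. It descends to an open subset $\mathcal A_\xi\subset(V^\rho_{\hat K})^{\rm an}$.

Replace $L$ by its unramified quadratic extension. Then every node of the tower which is an image of $\xi$ has rational branches. We claim that $(\mathcal A_\xi)_{\hat L}$ is a polyhedral domain. By (3.5), this implies $(*)$.

Work in the component of $\mathcal Y'$ containing $\xi$, and let $\xi_i$ be the image of $\xi$ at level $i$ of the tower. Let $T_i$ be the set of points of the analytic generic fiber at level $i$, over $\hat L$, which reduce to $\xi_i$ and do not lie on $\Delta_i$. Then $T_0$ is a point and $T_d=(\mathcal A_\xi)_{\hat L}$. Assume that $T_{i-1}$ is a polyhedral domain.

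If $\mathcal Y_i\to\mathcal Y_{i-1}$ is smooth at $\xi_i$, the formal completion at $\xi_i$ is obtained from the one at $\xi_{i-1}$ by adjoining one power series variable. If a section passes through $\xi_i$, take its equation as the variable. Thus $T_i$ is $T_{i-1}\times\mathbf D$ or $T_{i-1}\times(\mathbf D\setminus\{0\})$.

If $\xi_i$ is a node, no section passes through it. The formal completion is obtained by adjoining two variables $u,u'$ with a relation $uu'=g$, where $g$ is a function on the base vanishing at $\xi_{i-1}$. By (4.2.2), $g$ has no zeros on $T_{i-1}$. Therefore
$$T_i=\{(y,u):\ y\in T_{i-1},\ |g(y)|<|u|<1\}.$$
By (3.4.1), $|g|$ is the absolute value of a monomial on $T_{i-1}$. So $T_i$ is again a polyhedral domain. This proves the claim. □

4.4. *Proof of* (1.4). Assume (1.4.1), and let $X$ be as in (1.4.2). By (4.3) and Noetherian induction, the $K$-points of every closed subset of $X$ meet finitely many $R$-equivalence classes of $X(K)$. Applied to $X$ itself, this is (1.4.2).

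Conversely, assume that $K$ has infinitely many extensions of some degree $n\ge2$. Then there are infinitely many isomorphism classes of $S_n$-torsors over $K$. Let $S_n$ act on $\mathbb P^{2n-1}$ through two copies of its permutation representation. Let $\tilde X$ be the open set where the action is free, and put $X=\tilde X/S_n$.

A nontrivial permutation does not act as a scalar on $K^n$. So its eigenspaces in $K^n\oplus K^n$ have codimension at least $2$, and $\tilde X$ contains a line. The map $\tilde X\to X$ is étale, so the image of this line is very free. Thus $X$ is smooth, quasi-projective and separably rationally connected.

The fiber of $\tilde X$ over a point $x\in X(K)$ is an $S_n$-torsor over $K$. Its isomorphism class depends only on the $R$-equivalence class of $x$, since $\mathbb P^1_{\bar K}$ is simply connected. Every torsor occurs in this way. Indeed, by Hilbert's Theorem 90, the corresponding twist of $\tilde X$ is a dense open subset of a projective space over $K$, so it has a $K$-point. Hence $X(K)/R$ is infinite. □

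*Remark* 4.5. The same example works over $\mathbb F_q((t))$, which has infinitely many separable extensions of degree $p$. So properness cannot be dropped from Kollár's theorem over these fields, although it can be dropped over $p$-adic fields.

## 5. Proof of the corollaries

5.1. *Proof of* (1.5). The field $K$ is perfect, and its absolute Galois group is topologically finitely generated. Such a group has finitely many open subgroups of each index. So $K$ is of type (F), and (1.4) applies. □

5.2. *Proof of* (1.6). The field $K$ is maximal among the algebraic extensions of a local field $K_0$ which have the same residue field as $K_0$. Choose a $K$-automorphism $\sigma$ of $\bar K_0$ which induces Frobenius on the residue field. The fixed field of $\sigma$ contains $K$ and has the same residue field. By maximality it equals $K$, and (1.5) applies. □

5.3. *Proof of* (1.7). Over $\mathbb C$, the smooth locus of a klt Fano variety contains a very free curve [Xu-Xu, 1.2]. The existence of such a curve does not depend on the algebraically closed ground field. So the smooth locus of $X$ is separably rationally connected. A $p$-adic field is of type (F), so (1.4) applies to the smooth locus. □
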